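\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Int{\operatorname{Int}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fs{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\ft{\mathfrak{t}}
\def\fn{\mathfrak{n}}
\def\ff{\mathfrak{f}}
\def\fe{\mathfrak{e}}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\fsu{\mathfrak{su}}
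\def\fspin{\mathfrak{spin}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\Omin{\mathcal{O}_{\min}}
\def\Cmin{\mathcal{C}_{\min}}
\def\Csq{\mathcal{C}_{\rm sq}}
\def\Crk{\mathcal{C}_{\rm rk}}

\title{Killing Vector Fields of Constant Length on Pseudo--Riemannian
Normal Homogeneous Spaces of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf, Podest\`a and Xu classified the pseudo--riemannian normal homogeneous
spaces $G/H$, with $G$ simple, on which a nonzero elliptic element
$\xi\in\fg$ defines a Killing vector field of constant length. They left
open the problem for non--simple $G$. Keeping their conventions on the metric,
we remove both restrictions: for every reductive $G$ we determine all
$\xi\in\fg$ that define fields of constant length. New spaces appear, among
them quotients of real forms of $G_2$, $F_4$ and $E_6$. It follows that
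$\xi$ has constant length exactly when its centralizer in the isometry group
has an open orbit. The method is to degenerate the adjoint orbit of $\xi$ to
the minimal nilpotent orbit, where the problem reduces to counting roots.
\end{abstract}

\section{Introduction}\label{sec1}

Let $G$ be a connected real reductive Lie group and $H$ a closed connected
subgroup. We assume that $\fh$ is stable under a Cartan involution, with
Cartan decomposition $\fg=\mathfrak k+\mathfrak p$. Let $b$ be an invariant
symmetric bilinear form on $\fg$ that is negative definite on $\mathfrak k$,
positive definite on $\mathfrak p$, and satisfies
$b(\mathfrak k,\mathfrak p)=0$. Its restriction to $\fh^\perp$ defines a
{\em normal} pseudo--riemannian metric $ds^2$ on $M=G/H$. These are the
conventions of Wolf, Podest\`a and Xu \cite[Section 3]{WPX}. For semisimple
$G$ the form $b$ is any positive combination of the Killing forms of the simple
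ideals, and a suitable involution exists whenever $H$ is semisimple or
reductive algebraic \cite{Mos}. Up to the sign of the metric, all normal
homogeneous Riemannian spaces of compact groups are included.
\smallskip

Each $\xi\in\fg$ generates a Killing vector field $\xi^M$, which has
{\em constant length} if $ds^2(\xi^M,\xi^M)$ is a constant function. Xu and
Wolf \cite{XW} classified these fields for $G$ compact and simple. In
\cite[Theorem 6.1]{WPX} the classification was extended to simple $G$ and
elliptic $\xi$. For semisimple $G$ and elliptic $\xi$,
\cite[Theorem 7.6]{WPX} gives a criterion when the projections of $H$ to the
simple factors are all proper and nontrivial; the case of a surjective
projection was left open. Nikonorov \cite{Nik} obtained necessary conditions
for arbitrary compact homogeneous Riemannian manifolds.
\smallskip

Our main result, Theorem \ref{main}, is the classification with no
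hypothesis on $\xi$ and with no simplicity hypothesis on $G$. It says that
$\xi^M$ has constant length if and only if the components of $\xi$ in the
simple ideals of $\fg_\C$ lie in the cones of Table (\ref{table}), and no
simple ideal of $\fh_\C$ links two of the nonzero components.
\smallskip

In Section \ref{sec2} we show that, for any invariant metric, only five
kinds of cones can occur. Section \ref{sec3} uses normality to restrict the
roots of $\fh_\C$, and Section \ref{sec4} derives the table. The main theorem
is proved in Section \ref{sec5}, together with the open orbit criterion,
Corollary \ref{open}. Section \ref{sec6} lists the real forms for simple $G$,
and corrects two entries of the elliptic list in \cite{WPX}.
\smallskip

Most pairs in our table are known from a different problem. They are the
shared orbit pairs of Brylinski and Kostant \cite{BK}, as completed by
Panyushev \cite{Pan}, who classified the reductive subalgebras whose
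orthocomplement misses the minimal nilpotent orbit. Our condition is weaker
than his, and admits a further family. We do not use those classifications,
but we borrow an argument of \cite{Pan} for Corollary \ref{open}.
\smallskip

Extend $b$ bilinearly to $\fg_\C$. Let $P$ be the orthogonal projection onto
$\fh_\C$, and put $\cO_\xi=\Int(\fg_\C)\xi$. We use the same letter for a
quadratic form and its polarization. The starting point is the following form
of \cite[Lemmas 1.1 and 3.2]{WPX}.

\begin{lemma}\label{length}
For any $G$--invariant metric on $M$, let $Q$ be the complex extension of
the quadratic form $x\mapsto ds^2(x^M,x^M)|_{1H}$. Then $\xi^M$ has constant
length if and only if $Q$ is constant on $\cO_\xi$. For the normal metric this
holds if and only if $x\mapsto b(Px,x)$ is constant on $\cO_\xi$.
\end{lemma}

\begin{proof}
The square length of $\xi^M$ at $gH$ is $Q(\Ad(g^{-1})\xi)$. A holomorphic
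function on $\Int(\fg_\C)$ that is constant on $\Ad(G)$ is constant. In the
normal case $Q(x)=b(x,x)-b(Px,x)$, and the first term is invariant.
\end{proof}

\section{The Minimal Orbit}\label{sec2}

Let $\fs$ be a complex simple Lie algebra, $S=\Int(\fs)$, and $B$ a positive
multiple of the Killing form. The minimal nilpotent orbit $\Omin$ is the orbit
of a long root vector, and $\P(\Omin)$ is the only closed $S$--orbit in
$\P(\fs)$; see \cite{CM}. For a quadratic form $q$ on $\fs$ define
$$
\cC(q)=\{x\in\fs \mid q \text{ is constant on } Sx\}.
$$
We need the cone $\Cmin=\Omin\cup\{0\}$ and, in the standard representations
of the classical algebras, the cones
\begin{align*}
\Csq&=\{x\mid x^2\text{ is scalar}\}
 &&\text{in }\fsl_n\ (n\geq3),\ \fsp_{2n}\ (n\geq2),\ \fso_n\ (n\geq7),\\
\Crk&=\{x\mid \rank(x-\lambda)\leq1\text{ for some }\lambda\in\C\}
 &&\text{in }\fsl_n\ (n\geq4),\\
\Crk&=\{x\mid \rank x\leq2\} &&\text{in }\fso_n\ (n\geq7).
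\end{align*}
When both are defined, neither contains the other and $\Csq\cap\Crk=\Cmin$.

\begin{proposition}\label{cones}
Up to an automorphism of $\fs$, the set $\cC(q)$ is one of $\{0\}$, $\Cmin$,
$\Csq$, $\Crk$, $\fs$. It is $\fs$ if and only if $q\in\C B$. It is nonzero if
and only if $q$ vanishes on $\Omin$.
\end{proposition}

\begin{proof}
The module $S^2(\fs^*)$ is multiplicity free. It is the sum of $\C B$, the
Cartan square $W_0$, and the following irreducible summands $W$
\cite[Table 5]{OV}. We also list their zero sets $Z(W)\subset\fs$, to be
verified below.
\begin{equation}\label{summands}
\begin{array}{l|l|l}
\fs & W & Z(W)\\ \hline
\fsl_n\ (n\geq3),\ \fsp_{2n}\ (n\geq2),\ \fso_n\ (n\geq7)
  & W_{\rm sq}=\{\tr(cx^2)\} & \Csq\\
\fsl_n\ (n\geq4) & V(\varpi_2+\varpi_{n-2}) & \Crk\\
\fsp_{2n}\ (n\geq2) & V(2\varpi_2) & \Cmin\\
\fso_n\ (n\geq7) & \Lambda^4=\{\Omega(x\wedge x)\} & \Crk\\
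\fg_2,\ \ff_4,\ \fe_6,\ \fe_7,\ \fe_8 & \dim W=27,\,324,\,650,\,1539,\,3875 & \Cmin
\end{array}
\end{equation}
Here $c$ runs over the traceless matrices, self--adjoint in the orthogonal and
symplectic cases, and $\Omega$ runs over the $4$--forms. There is one
exception to irreducibility. For $\fso_8$ the module $\Lambda^4$ splits in two,
and the outer automorphisms induce all permutations of these two summands and
$W_{\rm sq}$.

By definition $\cC(q)$ is the common zero set of the forms $g\cdot q-q$,
$g\in S$. Their span is the sum of the nontrivial irreducible summands in which
$q$ has a nonzero component. So $\cC(q)$ is the intersection of the zero sets
of those summands. Now $W_0$ contains $B(e,\cdot)^2$ for all $e\in\Omin$, so
$Z(W_0)=\{0\}$. Every other summand vanishes on $\Omin$, because the square of
a highest root vector lies in the Cartan square. The proposition therefore
follows from the last column of (\ref{summands}). That column is clear for
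$W_{\rm sq}$ and $\Lambda^4$.

For $\fsl_n$ the summand $V(\varpi_2+\varpi_{n-2})$ is generated by a
$2\times2$ minor whose rows and columns have disjoint indices. It vanishes at
$x$ if and only if $u\wedge v\wedge xu\wedge xv=0$ for all $u,v$. This holds
on $\Crk$. Conversely, suppose that it holds for some $x\neq0$. Choose $u$
outside the proper subspaces $\ker(x-\lambda)$ and ${\rm im}(x-\lambda)$,
where $\lambda$ runs over the eigenvalues. Let $\pi$ be the projection modulo
the plane $U=\langle u,xu\rangle$. Then $\pi v\wedge\pi xv=0$ for all $v$, and
$\rank\pi\geq2$, so $\pi x=\lambda\pi$ for some $\lambda$. Thus
${\rm im}(x-\lambda)\subset U$, and $\lambda$ is an eigenvalue. That image does
not contain $u$, so $\rank(x-\lambda)\leq1$.

For $\fsp_{2n}$ with symplectic form $\omega$, put
$\phi_x(u,v)=\omega(xu,v)$. The summand $V(2\varpi_2)$ is spanned by the forms
$\phi_x(u,u)\phi_x(v,v)-\phi_x(u,v)^2$ with $\omega(u,v)=0$. If they vanish at
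$x\ne0$, then for generic $u$ the symmetric form $\phi_x$ has rank $1$ on the
hyperplane $u^\perp$. Its rank on a generic hyperplane is
$\min(\rank x,2n-1)$. Hence $\rank x=1$, that is, $x\in\Omin$.

For exceptional $\fs$ we use the theorem that a highest weight orbit closure
is the zero set of the quadrics vanishing on it \cite{Lic}. It gives
$Z(W)\cap\{B=0\}=\Cmin$. Suppose that $x\in Z(W)$ and $B(x,x)\neq0$. The
semisimple part $x_s$ is nonzero and lies in $\overline{Sx}\subset Z(W)$. The
cone $\overline{\C^*Sx_s}$ has dimension $\dim Sx_s+1$, and cutting it with
$B=0$ gives $\dim Sx_s\leq\dim\Omin$. But $\dim\Omin=6,16,22,34,58$ in the five
cases, while the smallest nonzero semisimple orbits have dimensions
$10,30,32,54,114$. So $Z(W)=\Cmin$.
\end{proof}

Several of the zero sets (\ref{summands}) were determined by Arakawa and
Moreau \cite{AM} in their work on affine vertex algebras.
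\smallskip

Now write $\fg_\C=\mathfrak z\oplus\fs_1\oplus\dots\oplus\fs_r$, with
$\mathfrak z$ the center and the $\fs_i$ simple. Accordingly
\begin{equation}\label{xi}
\xi=\xi_0+\xi_1+\dots+\xi_r,\qquad I=\{i\geq1\mid\xi_i\neq0\},\qquad
\cO_i=\Int(\fs_i)\xi_i\,.
\end{equation}

\begin{lemma}\label{split}
A quadratic form $q$ on $\fg_\C$ is constant on $\cO_\xi$ if and only if

{\rm (a)} $q(\fs_i,\fs_j)=0$ for all distinct $i,j\in I$, and

{\rm (b)} $q(x)+2q(\xi_0,x)$ is constant on $\cO_i$ for every $i\in I$.

\noindent
Further, {\rm (b)} implies that $q$ vanishes on the minimal orbit of $\fs_i$
for every $i\in I$.
\end{lemma}

\begin{proof}
We have $\cO_\xi=\xi_0+\sum_{i\in I}\cO_i$, so (a) and (b) are sufficient. If
$q$ is constant on $\cO_\xi$, taking differences in two variables gives
$q(x-x',y-y')=0$ for $x,x'\in\cO_i$ and $y,y'\in\cO_j$. The differences $x-x'$
span a nonzero ideal, hence all of $\fs_i$. This proves (a), and (b) follows.

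For $i\in I$ the closure of $\cO_i$ in $\P(\fs_i\oplus\C)$ has positive
dimension. It therefore meets the hyperplane at infinity $\P(\fs_i)$ in a
nonempty closed invariant set, which must contain $\P(\Omin)$. The quadratic
part of the polynomial in (b) vanishes on that set.
\end{proof}

Lemmas \ref{length} and \ref{split} give a result that needs neither
normality nor any hypothesis on the closed subgroup $H$. For compact
Riemannian spaces it is contained in \cite[Theorems 1 and 2]{Nik}, in a
different formulation.

\begin{theorem}\label{anymetric}
Let $G$ be semisimple and let $ds^2$ be any $G$--invariant pseudo--riemannian
metric on $G/H$. Then $\xi^M$ has constant length if and only if
$Q(\fs_i,\fs_j)=0$ for all distinct $i,j\in I$, and each $\xi_i$ lies in
$\cC(Q|_{\fs_i})$, which is one of the cones of Proposition {\rm\ref{cones}}.
\end{theorem}

\section{Root Considerations}\label{sec3}

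Let $\sigma$ be the conjugation of $\fs$ over a compact real form, so that
$\langle x,y\rangle=-B(x,\sigma y)$ is a Hermitian inner product. Let $\fa$ be
a $\sigma$--stable complex subalgebra; it is reductive. Write $p$ for the
orthogonal projection onto $\fa$.

By a {\em weighting} of $\fa$ we mean an operator $A$ on $\fs$ that has image
$\fa$, commutes with $\ad\fa$, is symmetric for $B$, and is Hermitian positive
semidefinite. Such an $A$ commutes with $\sigma$, vanishes on $\fa^\perp$,
and is a positive scalar on each simple ideal of $\fa$. Put $q_A(x)=B(Ax,x)$.
The projection $p$ is a weighting. Other weightings arise when $G$ is not
simple.

\begin{lemma}\label{nilp}
If $q_A$ vanishes on a nilpotent orbit $\cO$, then $Ax$ is nilpotent for all
$x\in\cO$. If $q_A$ vanishes on $\Omin$, then $\fa$ is semisimple, and
$q_{p'}$ vanishes on $\Omin$ for the projection $p'$ onto any simple ideal of
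$\fa$.
\end{lemma}

\begin{proof}
Let $x\in\cO$ and $y=Ax$. Differentiating $q_A$ along $\cO$ gives
$B(y,[z,x])=0$ for all $z\in\fs$, so $[y,x]=0$. The center of $\fa$ is abelian
and $\sigma$--stable, so it consists of semisimple elements. Hence the Jordan
components $y_s,y_n$ of $y$ lie in $\fa$. After conjugating $x$ by the group
generated by $\exp\ad\fa$, we may assume that $y_s$ lies in a $\sigma$--stable
Cartan subalgebra of $\fa$. Then $\ad y_s$ is a normal operator with adjoint
$-\ad\sigma y_s$, so $y_s$ and $\sigma y_s$ have the same centralizer. In
particular $\sigma y_s$ commutes with $x$ and with $y_n$.

Let $w\in\fa$ satisfy $Aw=\sigma y_s$. Then $w$ commutes with $y_n$, since
$A|_\fa$ is invertible and commutes with $\ad y_n$. A nilpotent element is
$B$--orthogonal to its centralizer. Therefore
$$
0=B(x,\sigma y_s)=B(y,w)=B(y_s,w)=-\langle y_s,(A|_\fa)^{-1}y_s\rangle .
$$
By positivity $y_s=0$.

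Now let $\cO=\Omin$. Each $Ax$ has zero component in the center of $\fa$, and
nilpotent components in the simple ideals. Since $\Omin$ spans $\fs$, the
center is zero. Since $p'x$ is a multiple of a component of $Ax$, we have
$B(p'x,p'x)=0$.
\end{proof}

For the rest of this section assume that $\fa$ is simple and that $q_p$
vanishes on $\Omin$. Choose $\sigma$--stable Cartan subalgebras
$\ft_\fa\subset\ft$ of $\fa$ and $\fs$. Identify them with their duals by $B$,
scaled so that the long roots of $\fs$ have length $1$. (In the simply laced
case all roots are called long.) Restriction of roots to $\ft_\fa$ is then an
orthogonal projection $\alpha\mapsto\bar\alpha$. Write $e_\alpha$ for unit
root vectors and $\fs^\beta$ for the $\ft_\fa$--weight spaces. We call $\fs$
{\em symplectic} if $\fs\cong\fsp_{2n}$ for some $n\geq1$.

\begin{lemma}\label{key}
{\rm (a)} If $e\in\Omin\cap\fs^\beta$ is a unit vector, then $|pe|=|\beta|$.

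{\rm (b)} If $\beta\neq0$ and $\fs^\beta$ meets $\Omin$, then $\beta$ is a root
of $\fa$ and $\P(\Omin\cap\fs^\beta)$ is finite.

{\rm (c)} If $\fs$ is not symplectic, then $\bar\gamma\neq0$ for every root
$\gamma$ of $\fs$. So $\ft$ is the centralizer of $\ft_\fa$.
\end{lemma}

\begin{proof}
(a) Put $f=-\sigma e$ and $\eta=[e,f]$. The compact form of $S$ is transitive
on $\P(\Omin)$. So $e,\eta,f$ span a conjugate of a long root $\fsl_2$, and
$B(e,f)=B(\eta,\eta)=1$. The form $q_p$ vanishes on the nilpotent cone of this
$\fsl_2$, so it is a multiple of $B$ there. Hence
$q_p(\eta,\eta)=q_p(e,f)=|pe|^2$. On the other hand $f\in\fs^{-\beta}$, so
$p\eta$ commutes with $\ft_\fa$ and lies in $\ft_\fa$. For $z\in\ft_\fa$ we have
$B(p\eta,z)=B([z,e],f)=\beta(z)$. Thus $p\eta=\beta$ and
$q_p(\eta,\eta)=|\beta|^2$.

(b) By (a), $pe$ is a nonzero vector of weight $\beta$ in $\fa$. So $\beta$ is
a root of $\fa$, and $\ker p\cap\fs^\beta$ is a hyperplane of $\fs^\beta$. The
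projective variety $\P(\Omin\cap\fs^\beta)$ misses this hyperplane, so it is
finite.

(c) Let $\bar\gamma=0$, and let $\alpha$ be a long root with
$\bar\alpha\neq0$. The groups $\exp\ad\C e_{\pm\gamma}$ preserve the finite set
$\P(\Omin\cap\fs^{\bar\alpha})$, so they fix the line $\C e_\alpha$. Hence
$[e_{\pm\gamma},e_\alpha]=0$, and $\gamma\perp\alpha$. Since $\fs$ is not
symplectic, its long roots form an irreducible root system spanning $\ft$.
Some of them have nonzero projection, and we have shown that these are
orthogonal to all roots with zero projection. By irreducibility every long root
has nonzero projection. So $\gamma$ would be orthogonal to $\ft$, which is
absurd.
\end{proof}

\section{Classification for $G_\C$ Simple}\label{sec4}

We attach a cone $\cC(\fs,\fa)\subset\fs$ to each pair by the following
table. Pairs and cones are taken up to isomorphism, and we set
$\cC(\fs,\fa)=\{0\}$ for every pair that is not listed.
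\begin{equation}\label{table}
\begin{array}{c|l|c}
 & (\fs,\fa) & \cC(\fs,\fa)\\ \hline
1 & (\fs,0),\ \ (\fs,\fs) & \fs\\
2 & (\fsl_{2n},\fsp_{2n}),\ n\geq2 & \Crk\\
3 & (\fso_n,\fso_{n-1}),\ n\geq7 & \Csq\\
4 & (\fso_7,\fg_2) & \Crk\\
5 & (\fso_8,\fg_2),\ (\fso_9,\fspin_7),\ (\fg_2,\fsl_3),\
    (\ff_4,\fso_9),\ (\ff_4,\fso_8),\ (\fe_6,\ff_4) & \Cmin\\
6 & (\fsp(V),\ \fsp(V_1)\oplus\dots\oplus\fsp(V_m)) & \Cmin
\end{array}
\end{equation}
In line 5, $\fspin_7$ acts on $\C^9$ by the spin representation plus a trivial
one. In line 6, $V=V_0\oplus V_1\oplus\dots\oplus V_m$ is an orthogonal sum of
symplectic subspaces, with $m\geq1$ and $0\neq V_j\neq V$ for $j\geq1$. The
summand $V_0$ may be zero. The pairs $(\fso_6,\fso_5)$ and $(\fso_5,\fso_4)$
occur in lines 2 and 6. For $v\in V$ we write $v^2\in\fsp(V)$ for the operator
$w\mapsto\omega(v,w)v$; the nonzero $v^2$ form $\Omin$.

\begin{proposition}\label{necessary}
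If $A$ is a weighting of $\fa$ and $q_A$ vanishes on $\Omin$, then
$(\fs,\fa)$ is listed in {\rm (\ref{table})}.
\end{proposition}

\begin{proof}
We may assume $0\neq\fa\neq\fs$. By Lemma \ref{nilp}, $\fa$ is semisimple, and
Lemma \ref{key} applies to each of its simple ideals.
\smallskip

Suppose first that $\fs=\fsp(V)$ and that $\fa$ is simple. Let
$\lambda\neq0$ be a weight of $\ft_\fa$ on $V$. If $v$ has weight $\lambda$,
then $v^2\in\fs^{2\lambda}$. By Lemma \ref{key}(b), $2\lambda$ is a root of
$\fa$ and $\lambda$ has multiplicity one. The only roots divisible by $2$ in
the weight lattice are the long roots $\pm2\varepsilon_i$ of a symplectic
algebra. So $\fa$ is symplectic, and $V$ is the orthogonal sum of its standard
module $V_1$ and a trivial module. Thus $\fa=\fsp(V_1)$. In general the simple
ideals of $\fa$ are commuting subalgebras $\fsp(V_j)$. The $V_j$ are then
mutually orthogonal, which is line 6.
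\smallskip

From now on $\fs$ is not symplectic. By Lemma \ref{key}(c) each simple ideal
of $\fa$ has abelian centralizer, so $\fa$ is simple. Let $\Phi$ be the system
of long roots of $\fs$, and let
$\fs_\Phi=\ft+\sum_{\alpha\in\Phi}\C e_\alpha$. By Lemma \ref{key},
$\bar\alpha$ is a root of $\fa$ for every $\alpha\in\Phi$.

Choose $z\in\ft_\fa$ on which all roots of $\fs$ are real and nonzero. It
determines highest roots $\delta$ of $\fs$ and $\delta_\fa$ of $\fa$. If
$\bar\alpha=\delta_\fa$, then
$\delta(z)=\bar\delta(z)\leq\delta_\fa(z)=\alpha(z)$, so $\alpha=\delta$. Hence
$\fs^{\delta_\fa}=\C e_\delta\subset\fa$, and Lemma \ref{key}(a) gives
$|\delta_\fa|=1$. Thus the long roots of $\fa$ have length $1$. Each of them is
therefore the projection of exactly one root of $\fs$, namely itself, and it
belongs to $\Phi$.

If $\ft_\fa=\ft$, then $\fs_\Phi\subset\fa$. The proper subalgebras of this
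kind give $(\fso_{2n+1},\fso_{2n})$, $(\fg_2,\fsl_3)$, $(\ff_4,\fso_8)$ and
$(\ff_4,\fso_9)$.
\smallskip

Now let $l=\rank\fa<n=\rank\fs$. Some $\alpha\in\Phi$ lies outside $\ft_\fa$,
so $\bar\alpha$ is a short root of $\fa$. The short roots of $\fa$ have square
length $1/\rho$, where $\rho$ is $2$ or $3$. The normalizer of $\ft_\fa$
normalizes $\ft$ and permutes $\Phi$. So every short root $\beta$ of $\fa$ is
the projection of the same number $k\geq1$ of elements of $\Phi$. The trace of
$p$ on $\fs^\beta$ is $1$, so Lemma \ref{key}(a) gives
$$
1=\frac{k}{\rho}+\sum_{\gamma\notin\Phi,\ \bar\gamma=\beta}|pe_\gamma|^2 .
$$
Hence $k\leq\rho$, and if $k=\rho$ then $\fa\subset\fs_\Phi$.

Let $c$ be the Coxeter number of $\Phi$, and let $N,N'$ be the numbers of long
and short roots of $\fa$. We have $|\Phi|=nc$. By Weyl group invariance,
$\sum_{\alpha\in\Phi}B(\alpha,z)^2=cB(z,z)$ for $z\in\ft$. Summing over an
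orthonormal basis of $\ft_\fa$ gives $\sum_{\alpha\in\Phi}|\bar\alpha|^2=lc$.
Therefore
$$
nc=N+kN',\qquad lc=N+kN'/\rho .
$$
An irreducible simply laced root system is determined by $n$ and $c$. The
solutions are as follows.
$$
\begin{array}{l|c|c|l}
\fa & c & nc & \text{solutions}\\ \hline
B_l\ (l\geq2) & 2l-2+k & 2l(l-1+k) & k=2,\ \Phi=D_{l+1}\\
C_l\ (l\geq3) & 2+k(l-1) & 2l+2kl(l-1) & k=2,\ \Phi=A_{2l-1}\\
F_4 & 6+3k & 24+24k & k=2,\ \Phi=E_6\\
G_2 & 3+k & 6+6k & k=3,\ \Phi=D_4;\ \ k=1,\ \Phi=A_3
\end{array}
$$
Indeed, the remaining values of $k$ give $n=2l^2/(2l-1)$, $2l^2/(l+1)$, $16/3$
and $18/5$, none of which is an integer.

If $k=1$, then $\fs$ is $\fsl_4$ or $\fso_7$. Since $\fg_2$ has no nontrivial
representation of degree $4$, we get line 4. Otherwise $k=\rho$, and
$(\fs_\Phi,\fa)$ is $(\fso_{2l+2},\fso_{2l+1})$, $(\fsl_{2l},\fsp_{2l})$,
$(\fe_6,\ff_4)$ or $(\fso_8,\fg_2)$. All these embeddings, and
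$\fg_2\subset\fso_7$, are unique up to automorphism \cite{Dyn}. If
$\fs=\fs_\Phi$ we are done.

If $\fs\neq\fs_\Phi$, then Lemma \ref{key}(c) says that $\fa$ has no zero weight
on $\fs/\fs_\Phi$. For $\fs=\ff_4$ this module is the sum of the three
$8$--dimensional modules of $\fso_8$. Each of $\fso_7$ and $\fg_2$ fixes a
vector in one of them, so this case does not occur. For $\fs=\fso_{2l'+1}$ it is
the vector module of $\fs_\Phi=\fso_{2l'}$. There $\fa$ has a zero weight
unless $l'=4$ and $\fa=\fso_7$ acts by the spin representation. This gives
$(\fso_9,\fspin_7)$.
\end{proof}

\begin{theorem}\label{complex}
For every weighting $A$ of $\fa$ we have $\cC(q_A)=\cC(\fs,\fa)$. In
particular, if $G_\C$ is simple, then $\xi^M$ has constant length if and only
if $\xi\in\cC(\fg_\C,\fh_\C)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{length}. For pairs
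that are not listed, the first follows from Propositions \ref{cones} and
\ref{necessary}. Line 1 is clear. In lines 2--5 the algebra $\fa$ is simple, so
we may take $A=p$. The form $q=q_p$ is nonzero and degenerate, so
$q\notin\C B$. For classical $\fs$ we take $B(x,y)=\tr(xy)$.
\smallskip

{\em Line 2.} Here $px=\frac12(x-x^\dagger)$, where $x^\dagger$ is the
symplectic adjoint. So $2q(x)=\tr x^2-\tr(x^\dagger x)$. Let $x=\lambda+y$ with
$\rank y\leq1$. Then $y^\dagger y=0$ and $\tr y^\dagger=\tr y=-2n\lambda$, so
$\tr(x^\dagger x)=-2n\lambda^2$. This is constant on the orbit of $x$. Thus
$\Crk\subset\cC(q)\neq\fs$, and Proposition \ref{cones} gives equality.
\smallskip

{\em Line 3.} If $\fa$ fixes the vector $e$, with $(e,e)=1$, then
$q(x)=\tr x^2-2(x^2e,e)$. This lies in $\C B+W_{\rm sq}$, so $\cC(q)=\Csq$.
\smallskip

{\em Line 4.} We denote modules by their dimensions. As a $\fg_2$--module,
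$\fso_7=14+7$. So the invariant quadratic forms are spanned by $B$ and
$\psi(x\wedge x)$, where $\psi$ is the invariant $4$--form. Hence
$q\in\C B+\Lambda^4$ and $\cC(q)=\Crk$.
\smallskip

{\em Line 5.} As a $\fg_2$--module, $\fso_8=14+7+7$, so the space of invariant
quadratic forms has dimension $4$. The three summands of dimension $35$ in
(\ref{summands}) are the traceless symmetric squares of the three
$8$--dimensional modules, and each contains an invariant. Hence $q$ has no
component in $W_0$. Since $\fg_2$ is the fixed algebra of a triality
automorphism, $q$ has nonzero components in all three summands. So
$\cC(q)=\Csq\cap\Crk=\Cmin$.

As a $\fspin_7$--module, $\fso_9=21+7+8$. Therefore
$$
q(x)=c_1B(x,x)+c_2(x^2e,e)+c_3\Omega(x\wedge x),
$$
where $e$ is the fixed vector and $\Omega$ is the Cayley form on $e^\perp$.
Here $c_3\neq0$, because $q$ is not $\fso_8$--invariant. If $c_2=0$, then
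restriction to $e\wedge e^\perp$ gives $c_1=0$. Then $q\in\Lambda^4$ would have
trace zero relative to $B$, whereas $\tr p=21$. So again
$\cC(q)=\Csq\cap\Crk=\Cmin$.

For the exceptional algebras let $W$ be the summand in (\ref{summands}). It
satisfies $S^2(7)=1+W$ for $\fg_2$, $S^2(26)=1+26+W$ for $\ff_4$, and
$27\otimes27^*=1+78+W$ for $\fe_6$. The standard branching rules give
$$
\begin{array}{l|l|l|c|c}
(\fs,\fa) & \fs & \text{smallest module} & \dim S^2(\fs^*)^\fa & \dim W^\fa\\ \hline
(\fg_2,\fsl_3) & 8+3+3^* & 1+3+3^* & 2 & 1\\
(\ff_4,\fso_9) & 36+16 & 1+9+16 & 2 & 1\\
(\ff_4,\fso_8) & 28+8_v+8_++8_- & 1+1+8_v+8_++8_- & 4 & 3\\
(\fe_6,\ff_4) & 52+26 & 1+26 & 2 & 1
\end{array}
$$
In each case all $\fa$--invariant forms lie in $\C B+W$, so $\cC(q)=\Cmin$.
\smallskip

{\em Line 6.} Let $t_j>0$ be the value of $A$ on $\fsp(V_j)$, and let $t_0=0$.
Write $v=\sum v_j$ with $v_j\in V_j$. Then $A(v^2)=\sum t_jv_j^2$, so $q_A$
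vanishes on $\Omin$. Thus $\cC(q_A)$ is $\Cmin$, $\Csq$ or $\fs$. Choose
$j\neq1$ with $V_j\neq0$. Take $u=u_1+u_j$ and $v=v_1+v_j$ with
$\omega(u_1,v_1)=1=-\omega(u_j,v_j)$. Then $x=u^2+v^2$ has square zero, and
$q_A(x)=-2(t_1+t_j)\neq0$. Since $0\in\overline{Sx}$, we have
$x\in\Csq\setminus\cC(q_A)$. Hence $\cC(q_A)=\Cmin$.
\end{proof}

\section{Classification for $G$ Reductive}\label{sec5}

Return to the setting of Section \ref{sec1} and the notation (\ref{xi}). Let
$\pi_i:\fg_\C\to\fs_i$ be the projection and put $\fa_i=\pi_i(\fh_\C)$. Our
main result is

\begin{theorem}\label{main}
Let $M=G/H$ be a pseudo--riemannian normal homogeneous space with $G$
reductive, and let $\xi$ be any element of $\fg$. Then $\xi^M$ has constant
length if and only if

{\rm (i)} for every $i\in I$, the pair $(\fs_i,\fa_i)$ is listed in
{\rm (\ref{table})} and $\xi_i\in\cC(\fs_i,\fa_i)$, and

{\rm (ii)} every simple ideal of $\fh_\C$ has nonzero projection to at most
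one $\fs_i$ with $i\in I$.

\noindent
In particular the property depends neither on $b$ nor on the central
component $\xi_0$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the conjugation of $\fg_\C$ over
$\mathfrak k+\sqrt{-1}\,\mathfrak p$. It preserves $\fh_\C$, each $\fs_i$, and
hence each $\fa_i$. The form $-b(x,\sigma y)$ is a Hermitian inner product, and
$P$ and $\pi_i$ are orthogonal projections for it and for $b$. The restriction
$b|_{\fs_i}$ is a positive multiple of the Killing form. Consider the operator
$$
A_i=\pi_iP\pi_i=(\pi_iP)(\pi_iP)^*
$$
on $\fs_i$. It is symmetric and positive semidefinite, and its image is that
of $\pi_iP$, namely $\fa_i$. It commutes with $\ad\fh_\C$, which acts on $\fs_i$
as $\ad\fa_i$. So $A_i$ is a weighting of $\fa_i$. The form $q(x)=b(Px,x)$
restricts to $q_{A_i}$ on $\fs_i$.

If $\xi^M$ has constant length, then Lemmas \ref{length} and \ref{split} and
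Proposition \ref{necessary} show that $(\fs_i,\fa_i)$ is listed for all
$i\in I$. This is also part of (i), so we may assume it in both directions. Then
$\fa_i$ is semisimple for $i\in I$, and the center $\mathfrak c$ of $\fh_\C$
satisfies $\pi_i(\mathfrak c)=0$. It remains to identify the two conditions of
Lemma \ref{split}.

The vector $P\xi_0$ commutes with $\fh_\C$, so it lies in $\mathfrak c$. Hence
$q(\xi_0,\fs_i)=0$ for $i\in I$. Condition (b) therefore says that
$\xi_i\in\cC(q_{A_i})$. By Theorem \ref{complex} this is (i).

Condition (a) says that $\pi_jP\pi_i=0$ for distinct $i,j\in I$. Let $P_\nu$ be
the orthogonal projections onto the simple ideals $\fh^\nu$ of $\fh_\C$. Since
$\pi_j(\mathfrak c)=0$, we have $\pi_jP\pi_i=\sum_\nu\pi_jP_\nu\pi_i$. The term
with index $\nu$ has image in $\pi_j(\fh^\nu)$, and the sum of these ideals of
$\fa_j$ is direct. So the sum vanishes if and only if every term does. Now
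$P_\nu(\fs_i)$ is an ideal of $\fh^\nu$. It is zero if $\pi_i(\fh^\nu)=0$, and
is $\fh^\nu$ otherwise. Thus $\pi_jP_\nu\pi_i\neq0$ exactly when
$\pi_i(\fh^\nu)$ and $\pi_j(\fh^\nu)$ are both nonzero. So (a) is (ii).
\end{proof}

\begin{remark}
The case left open in \cite[Section 7]{WPX} is the one in which
$\fa_i=\fs_i$ for some $i$. Such a factor puts no condition on $\xi_i$, but
it takes part in (ii). If $G$ is compact, every $\xi_i$ is semisimple, so only
lines 1--4 of (\ref{table}) occur, with $n$ even in line 3. This gives the
classification on all normal homogeneous Riemannian spaces of compact
groups. \hfill$\diamondsuit$
\end{remark}

Let $L$ be the centralizer of $\xi$ in $G$, and let $N$ be the identity
component of the centralizer of $H$. Right translations by $N$ are isometries
of $M$ that commute with $G$. The next result extends
\cite[Corollary 6.2 and Theorem 7.6(c)]{WPX}.

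\begin{corollary}\label{open}
For every $\xi\in\fg$ the following are equivalent.

{\rm 1.} $\xi^M$ has constant length.

{\rm 2.} $L\times N$ has an open orbit on $M$.

{\rm 3.} The centralizer of $\xi^M$ in the isometry group has an open orbit on
$M$.

\noindent
When they hold, $L$ itself has an open orbit unless, for some $i\in I$, either
$\fa_i=0$ or $(\fs_i,\fa_i)$ is in line {\rm 6} with $V_0\neq0$. In those two
cases it has none.
\end{corollary}

\begin{proof}
Clearly 2 implies 3, and 3 implies 1 because the square length is real analytic
\cite[Lemma 5.1]{WPX}. Assume 1. The orbit of $L\times N$ through $gH$ is open
if and only if $x=\Ad(g^{-1})\xi$ satisfies
$[\fh_\C+\fn_\C,x]=[\fg_\C,x]$. This is a Zariski open condition on
$x\in\cO_\xi$, and $\Ad(G)\xi$ is Zariski dense in $\cO_\xi$. By Theorem
\ref{main}, $\fh_\C$ projects onto $\bigoplus_{i\in I}\fa_i$. Also $\fn_\C$
contains the centralizer $\fn_i$ of $\fa_i$ in $\fs_i$. So it suffices to show
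that $\fa_i+\fn_i$ has an open orbit on $\cO_i$ for each $i\in I$. In the same
way, $L$ has an open orbit if and only if each $\fa_i$ has one on $\cO_i$. We
drop the index $i$ from $\fs_i$, $\fa_i$ and $\cO_i$.

Line 1 is clear. In line 6, $\fa+\fn_i$ contains $\bigoplus_{j\geq0}\fsp(V_j)$,
which has an open orbit on $V$ and hence on $\Omin$. If $V_0\neq0$, then
$v^2\mapsto v_0^2$ is a nonconstant $\fa$--invariant map on $\Omin$, so $\fa$
has no open orbit.

In lines 2--5 every element of $\cC(\fs,\fa)$ is semisimple or nilpotent. For
semisimple $\cO$, the algebra $\fa$ has an open orbit by Onishchik's
factorizations \cite{Oni}
$$
\fsl_{2n}=\fsp_{2n}+\fgl_{2n-1},\qquad \fso_{2n}=\fso_{2n-1}+\fgl_n,\qquad
\fso_7=\fg_2+(\fso_5\oplus\fso_2),
$$
in which the second summand is the centralizer of a point of $\cO$.

For nilpotent $\cO$ we claim that $\overline\cO\cap\fa^\perp=\{0\}$. If $\Omin$
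met $\fa^\perp$, then by Borel's fixed point theorem the intersection would
contain a $\ft_\fa$--weight vector. Its weight would be zero by Lemma
\ref{key}(a), so it would lie in $\ft$ by Lemma \ref{key}(c), which is
impossible. Other nilpotent orbits occur only in lines 3 and 4. In line 3 the
nonzero elements $e\wedge w$ of $\fa^\perp$ have nonzero square. In line 4 the
nonzero elements of $\fa^\perp$ are the cross product operators
$w\mapsto v\times w$, which have rank at least $4$. This proves the claim.

We finish as in \cite{Pan}. By the claim, $p$ is a finite morphism on the cone
$\overline\cO$, so $\dim p(\cO)=\dim\cO$. By Lemma \ref{nilp}, $p(\cO)$ is a
finite union of nilpotent orbits of $\fa$. One of them has dimension
$\dim\cO$, and any point of $\cO$ above it has open $\fa$--orbit.
\end{proof}

\begin{remark}\label{signs}
Theorem \ref{main} needs the sign convention on $b$. Let $n\geq5$ and
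$K=SO(n)\times SO(n)$. Embed $H=K$ diagonally in $G=SO(2n)\times K$, and let $b$
be $1,1,-3$ times the trace form on the three simple ideals. For
$x\in\fso(2n)$ with diagonal blocks $x',x''$ we get
$$
b(Px,x)=\tfrac12\tr x'^2-\tfrac12\tr x''^2=\tfrac12\tr(\epsilon x^2),
\qquad \epsilon=\diag\{I_n,-I_n\}.
$$
The metric is definite, and every complex structure in $\fso(2n)$ has constant
length, although $(\fso_{2n},\fso_n\oplus\fso_n)$ is not listed. Theorem
\ref{anymetric} applies to forms with mixed signs, but we do not enumerate the
pairs that arise from them. \hfill$\diamondsuit$
\end{remark}

\section{Summary for $G$ Simple}\label{sec6}

For simple $G$ it remains to decide when the cones have nonzero real points.

\begin{theorem}\label{real}
Let $G$ be simple and $0\neq\fh\neq\fg$. Some nonzero $\xi\in\fg$ defines a
Killing vector field of constant length on $G/H$ if and only if $(\fg,\fh)$ is
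isomorphic to one of the following.
\smallskip

\noindent{\rm 1.} A complex pair in lines {\rm 2--6} of {\rm (\ref{table})},
regarded as real.
\smallskip

\noindent{\rm 2.} $(\fsu(2p,2q),\fsp(p,q))$, $(\fsu(n,n),\fsp(n;\R))$ or
$(\fsl(2n;\R),\fsp(n;\R))$, with $n=p+q\geq2$.
\smallskip

\noindent{\rm 3.} $(\fso(p,q),\fso(p-1,q))$ with $p+q\geq7$, where $p,q$ are
both even or both at least $2$.
\smallskip

\noindent{\rm 4.} $(\fso(7),\fg_{2(-14)})$ or $(\fso(3,4),\fg_{2(2)})$.
\smallskip

\noindent{\rm 5.} $(\fso(4,4),\fg_{2(2)})$, $(\fso(3,5),\fg_{2(2)})$,
$(\fso(4,5),\fspin(3,4))$, $(\fg_{2(2)},\fsl(3;\R))$,
$(\fg_{2(2)},\fsu(1,2))$,

$(\ff_{4(4)},\fso(4,5))$, $(\ff_{4(4)},\fso(4,4))$, $(\ff_{4(4)},\fso(3,5))$,

$(\fe_{6(6)},\ff_{4(4)})$, $(\fe_{6(2)},\ff_{4(4)})$ or
$(\fe_{6(-14)},\ff_{4(-20)})$.
\smallskip

\noindent{\rm 6.} $\bigl(\fsp(n;\R),\ \bigoplus_i\fsp(n_i;\R)\oplus
\bigoplus_j\fsp(m_j;\C)\bigr)$ with $\sum n_i+2\sum m_j\leq n$, embedded in
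blocks.
\end{theorem}

\begin{proof}
If $\fg$ is complex, then $\fg_\C=\fs_1\oplus\fs_2$, and a nonzero real $\xi$
has both components nonzero. By Theorem \ref{main}, constant length forces
$\fh_\C=\fa_1\oplus\fa_2$, that is, $\fh$ is a complex subalgebra. Condition (i)
then reads $\xi\in\cC(\fg,\fh)$. This gives item 1.

Now let $\fg_\C$ be simple, with conjugation $\tau$ over $\fg$. We need the real
forms of the pairs in lines 2--6 for which $\fg$ meets the cone outside $0$.
For the symmetric pairs we take the real forms from Berger's list \cite{Ber}.
We also use \cite[Theorem 1.2]{Oku}: $\Omin$ meets $\fg$ unless $\fg$ is compact
or is one of $\fsu^*(2n)$, $\fso(n,1)$, $\fsp(p,q)$, $\ff_{4(-20)}$,
$\fe_{6(-26)}$.

The real forms of line 2 are those in item 2 and $(\fsu^*(2n),\fsp(p,q))$. The
algebras in item 2 contain a nonzero multiple of
$\diag\{1-2n,1,\dots,1\}$. If $x\in\fsu^*(2n)$ and $\rank(x-\lambda)\leq1$, then
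$\lambda$ has multiplicity greater than $n$, so it is real. Then $x-\lambda$ is
quaternionic and has even rank, so $x=0$.

The real forms of line 3 are the $(\fso(p,q),\fso(p-1,q))$. A nonzero
$x\in\fso(p,q)$ with $x^2=\lambda$ exists for $\lambda<0$ exactly when $p,q$ are
even, for $\lambda>0$ exactly when $p=q$, and for $\lambda=0$ exactly when
$p,q\geq2$. This gives item 3. The $7$--dimensional modules of the two real
forms of $\fg_2$ are real, of signatures $(7,0)$ and $(3,4)$. This gives item 4.

For $(\fso_8,\fg_2)$ the involution $\tau$ fixes one of the three
$8$--dimensional modules, and we take it as the vector module. For this pair and
for $(\fso_9,\fspin_7)$, the conjugation is induced by an antilinear map of the
vector module. That map preserves the unique $\fh$--fixed line, so it can be
scaled to a real structure. The orthocomplement of the line is then a real
$7$--dimensional module of $\fg_2$, or a real spin module. The latter exists
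only for $\fspin(7)$ and $\fspin(3,4)$, with signatures $(8,0)$ and $(4,4)$.
Discarding the compact and Lorentz algebras leaves the first three pairs of
item 5.

In $\fg_{2(2)}$, a real form of $\fsl_3$ is the stabilizer of a non--null
vector in $\R^{3,4}$, so it is $\fsl(3;\R)$ or $\fsu(1,2)$. For $\ff_4$ we need
$\fg=\ff_{4(4)}$, and there the real form of $\fso_9$ is $\fso(4,5)$. A
$\tau$--stable $\fso_8$ lies in three copies of $\fso_9$, one of which is
$\tau$--stable, so its real form is $\fso(4,4)$ or $\fso(3,5)$. The pairs for
$\fe_6$ come directly from \cite{Ber}.

In line 6 we need $\fg=\fsp(n;\R)$, and conjugation of $V$ permutes
$V_1,\dots,V_m$. A stable summand contributes $\fsp(n_i;\R)$, and an
interchanged pair contributes $\fsp(m_j;\C)$.
\end{proof}

\begin{remark}
The elliptic elements of our cones give back \cite[Theorem 6.1]{WPX}, with two
corrections. The pair $(SU(n,n),Sp(n;\R))$ has to be added, since $\fsu(n,n)$
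contains $\sqrt{-1}\,\diag\{1-2n,1,\dots,1\}$. The pair
$(SL(2n;\R),Sp(n;\R))$, $n\geq2$, has to be removed from the elliptic list.
Indeed, a real matrix in $\Crk$ has only real eigenvalues, so the nonzero
fields of constant length there are hyperbolic or nilpotent. In items 5 and 6
of Theorem \ref{real} all fields of constant length defined by elements of
$\fg$ are nilpotent, so those spaces could not appear in the elliptic
classification. \hfill$\diamondsuit$
\end{remark}

\end{document}
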